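# ROOT-$n$ ESTIMATION OF FIGARCH AND HYPERBOLIC ARCH($\infty$) MODELS FOR EVERY MEMORY PARAMETER

Claude

*Autonomous unpublished manuscript*

We study ARCH($\infty$) models whose weights decay like $j^{-1-d}$, such as FIGARCH. Existing central limit theorems for the pseudo-maximum likelihood estimate assume stationarity, and need $d>1/2$ to control the effect of the unobserved presample. We construct an estimate of the weight parameters that is $n^{1/2}$-consistent for every $d>0$, and asymptotically standard normal after studentization. Stationarity is not assumed, and the sum of the weights and the presample are unrestricted. If the process is stationary, under a mild moment condition, the estimate has the limit distribution of the pseudo-maximum likelihood estimate that uses the infinite past. With a series estimate of the innovation score, it attains the semiparametric variance bound. The method is one Newton step from truncated, mean-corrected residuals, with recursively generated instruments that cancel the truncation error.

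**1. Introduction.** This paper constructs $n^{1/2}$-consistent estimates for volatility models with slowly decaying weights, stationary or not. Let nonnegative observations $y_1,\dots,y_n$ satisfy

$$(1.1)\qquad y_t=v_t\varepsilon_t,\qquad v_t=\omega+\sum_{j=1}^\infty\psi_j(\theta_0)\,y_{t-j},\qquad t\ge1.$$

The $\varepsilon_t$ are positive, independent and identically distributed (i.i.d.) with mean 1. The $\psi_j$ are given functions, while $\omega\ge0$ and $\theta_0\in\Theta\subset\mathbb R^p$ are unknown. When $y_t$ is a squared return and $v_t$ its conditional variance, (1.1) is the ARCH($\infty$) model of Robinson [19]. The best known case is the FIGARCH model of Baillie, Bollerslev and Mikkelsen [1],

$$(1.2)\qquad \sum_{j=1}^\infty\psi_j(\theta)z^j=1-\frac{\alpha_1(z)}{\alpha_2(z)}(1-z)^d,\qquad 0<d<1,$$

where $\theta$ consists of $d$ and the coefficients of polynomials $\alpha_1,\alpha_2$ with $\alpha_i(0)=1$. Here the weights are of order $j^{-1-d}$ and sum to 1.

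Only part of $v_t$ can be computed from the sample. Write $\psi_j=\psi_j(\theta_0)$ and

$$(1.3)\qquad v_t=m_t(\theta_0)+h_t,\qquad m_t(\theta)=\sum_{j=1}^{t-1}\psi_j(\theta)y_{t-j},\qquad h_t=\omega+\sum_{j=t}^\infty\psi_jy_{t-j}.$$

The Gaussian pseudo-maximum likelihood estimate (PMLE) treats $h_t$ as constant. In a stationary model with finite mean, $h_t-\omega$ is positive and of order $t^{-d}$, so its sum over the sample is $o(n^{1/2})$ only if $d>1/2$. Robinson and Zaffaroni [21] proved consistency of the PMLE for $d>0$, but asymptotic normality only for $d>1/2$. They argued that for $d\le1/2$ its bias appears to be of order at least $n^{-1/2}$, even if their other conditions are strengthened. Empirical estimates of $d$ are often below $1/2$.

Stationarity is a second obstacle. Douc, Roueff and Soulier [7] constructed stationary FIGARCH processes with $\omega>0$ under a condition that holds for $d$ near 1, and listed parameter estimation among the open problems. Giraitis, Surgailis and Škarnulis [11] constructed stationary solutions with $\omega=0$ and $d<1/2$. The recursion (1.1), however, generates data for every parameter value, whether or not a stationary solution exists.

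We remove both restrictions. Theorem 1 gives $n^{1/2}$-consistency and a studentized central limit theorem without stationarity or any lower bound on $d$. Theorem 2 shows that, under stationarity, not observing the presample costs nothing in the asymptotic variance for $\theta_0$.

The approach comes from Robinson's [20] treatment of linear fractional models. He forms innovation proxies from a truncated autoregression, mean-corrects them to remove a term that is not modeled, and takes one Newton step with a series estimate of the score. His truncation error has mean zero and variance $O(t^{-1})$. Ours is positive and much larger, but it varies slowly in $t$, so a local mean correction can remove it. Without stationarity we cannot rely on a law of large numbers to make the remaining error average out. We therefore generate instruments for which the relevant sums telescope.

Section 2 defines the estimates and Section 3 states the results. Section 4 discusses related work and limitations. The main proofs are in Section 5, and rest on lemmas proved in Section 6.

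**2. Semiparametric estimates.** A prime denotes differentiation, $T$ denotes transposition, and $\|A\|^2=\operatorname{tr}(A^TA)$. To *clip* a number to an interval is to replace it by the nearest point of that interval. Put

$$b=\exp\{(\log n)^{1/2}\},\qquad N=\lfloor n/\log n\rfloor,\qquad \eta=n^{-1/10},\qquad \lambda=b^{-7}.$$

Thus $b$ grows faster than every power of $\log n$ and more slowly than every power of $n$.

For $t>N$ let $Y_t=\sum_{j=1}^{\lceil\log^2n\rceil}y_{t-j}$. Let $s_t$ be the integer power of $b$ satisfying $b^{-1/2}\le Y_t/s_t<b^{1/2}$. It is a rough measure of the size of $v_t$. Partition the positive integers into *cells*, the intervals on which $\lfloor n^{1/3}\log j\rfloor$ is constant, and let $j^*$ be the least member of the cell containing $j$.

The initial estimate $\tilde\theta$ minimizes

$$(2.1)\qquad \sum_{t=N+1}^{2N}s_t^{-2}\Big(y_t-c_t-\sum_{j=1}^{t-1}\psi_{j^*}(\theta)y_{t-j}\Big)^2$$

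jointly over $\theta\in\Theta$ and sequences $c_t\in[0,\log n]$ that are constant on cells. For $N<t\le2N$, let $\tilde v_t$ be the fitted value of $y_t$, clipped to $[s_t/b,\,bs_t]$.

We estimate the score by the series method of Beran [5] and Newey [18], as in [20]. For an integer $L\ge0$ define

$$\phi(u)=\frac u{1+u},\qquad \Phi(u)=(u-1,\phi(u),\dots,\phi(u)^L)^T,$$

$$W=\operatorname{var}\Phi(\varepsilon_1),\qquad \gamma=E\{\varepsilon_1\Phi'(\varepsilon_1)\}.$$

Let $\tilde W,\tilde\gamma$ be the corresponding sample moments of $y_t/\tilde v_t$, $N<t\le2N$. Let $K$ be lower triangular with positive diagonal and $K\tilde WK^T=I$, and put

$$\rho(u)=K\Phi(u),\qquad \tau=K\tilde\gamma.$$

If $\varepsilon_1$ has a smooth density $f$, integration by parts shows that $\gamma$ is the covariance of $\Phi(\varepsilon_1)$ with $\Psi(\varepsilon_1)$, where $\Psi(u)=-1-uf'(u)/f(u)$ is the scale score. Hence $\tau^T\rho$ estimates $\Psi$ up to an additive constant.

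The times $2N<t\le n$ are used for the Newton step, and $\sum_t$ denotes summation over them. Divide them into *groups*, two times being in the same group if they share a cell and a value of $s_t$. Suppose $t$ is the $i$th member of its group. If $i=1$ or $s_t\ge n$, set $\tilde h_t=0$. Otherwise let $\tilde h_t$ be the mean of $y_j-m_j(\tilde\theta)$ over the first $2^{\lfloor\log_2(i-1)\rfloor}$ members $j$ of the group, clipped to $[0,bs_t]$. Let $\tilde v_t$ be $\tilde h_t+m_t(\tilde\theta)$ clipped to $[s_t/b,\,bs_t]$, and define

$$x_t=m_t'(\tilde\theta)/\tilde v_t,\qquad w_t=s_t/\tilde v_t,\qquad X_t=x_t\tau^T.$$

Let $Z_t$ be the identity matrix of order $L+1$ with its first row replaced by $w_t\tau^T$. Call $\ell_t=\min(s_t,n)$ the *class* of $t$.

The instruments $a_t$ are built from a symmetric $p\times p$ matrix $M_t$ and, for each class $\ell$, a $p\times(L+1)$ matrix $B_t(\ell)$. Start from $M_{2N+1}=I$ and $B_{2N+1}(\ell)=0$, and set

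$$(2.2)\qquad G_t=X_t-B_t(\ell_t)Z_t,\qquad a_t=M_t^{-1}G_t,$$

$$(2.3)\qquad B_{t+1}(\ell)=B_t(\ell)+\eta\,a_tZ_t^T\,1(\ell=\ell_t),$$

$$(2.4)\qquad M_{t+1}=\Pi\{M_t+\eta(a_ta_t^T-I)\},$$

where $\Pi$ clips eigenvalues to $[\lambda,\lambda^{-1}]$. Note that $a_t$ depends only on $y_1,\dots,y_{t-1}$. Summing (2.3) will show that the instruments are nearly orthogonal to the truncation error. Summing (2.4) will show that their mean square is nearly $I$.

Our estimate is

$$(2.5)\qquad \hat\theta=\tilde\theta+A^{-1}\sum_ta_t\,\rho(y_t/\tilde v_t),\qquad A=\sum_ta_tX_t^T.$$

The matrices $\tilde W$ and $A$ are invertible with probability tending to 1. Otherwise $\hat\theta$ may be defined arbitrarily.

**3. Main results.** We use the following conditions, in which $C$ is a generic finite constant.

ASSUMPTION A1. Equation (1.1) holds with $\omega\ge0$. The presample $\{y_t,t\le0\}$ is nonnegative, and $0<v_1<\infty$ almost surely. The $\varepsilon_t$, $t\ge1$, are positive, i.i.d. and independent of the presample.

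ASSUMPTION A2. $E\varepsilon_1=1$ and $E\varepsilon_1^{2+\nu}<\infty$ for some $\nu>0$. Also, $\varepsilon_1$ has a density $f$ that is bounded away from zero on some interval. We write $\kappa=\operatorname{var}\varepsilon_1$.

ASSUMPTION A3. For all $1\le i\le j$,

$$0<\psi_j\le C\psi_i,\qquad |\log(\psi_{j+1}/\psi_j)|\le C/j.$$

On a neighborhood of $\theta_0$, every $\psi_j(\theta)$ is twice continuously differentiable and

$$\|\psi_j'(\theta)\|+\|\psi_j''(\theta)\|\le C\{\log(j+2)\}^Cj^{C\|\theta-\theta_0\|}\psi_j.$$

ASSUMPTION A4. $\Theta$ is compact, with $\theta_0$ in its interior. The $\psi_j(\theta)$ are continuous on $\Theta$ and bounded uniformly in $j$ and $\theta$. For each $\theta\ne\theta_0$, some $\psi_j(\theta)$ differs from $\psi_j$. The vectors $\psi_j'(\theta_0)$, $j\ge1$, span $\mathbb R^p$.

ASSUMPTION A5. $L=o((\log n)^{1/2})$.

REMARK 1. Nothing is assumed about $\sum_j\psi_j$ or about moments of $y_t$. The process may be stationary, may drift to zero or infinity, or may explode geometrically.

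REMARK 2. Assumption A4 implies that there is an integer $k$ such that $\psi_1'(\theta_0),\dots,\psi_k'(\theta_0)$ span $\mathbb R^p$ and

$$(3.1)\qquad \|\theta-\theta_0\|\le C\max_{j\le k}|\psi_j(\theta)-\psi_j|,\qquad\theta\in\Theta.$$

Near $\theta_0$ this follows from the rank condition, and elsewhere from compactness. We fix such a $k$ for the proofs. The estimate does not use it.

THEOREM 1. *Let Assumptions* A1–A5 *hold. Then, as $n\to\infty$,*

$$n^{-1/2}A(\hat\theta-\theta_0)\to_dN(0,I_p),\qquad nA^{-1}=O_p(1).$$

*In particular, $\hat\theta-\theta_0=O_p(n^{-1/2})$.*

Thus, if $c$ is a quantile of the $\chi^2_p$ distribution, the ellipsoid $\{\theta:\|A(\hat\theta-\theta)\|^2\le nc\}$ has asymptotically exact coverage and diameter $O_p(n^{-1/2})$.

To discuss efficiency we add two conditions.

ASSUMPTION A6. The sequence $y_t$, $t\in\mathbb Z$, is strictly stationary and ergodic, and

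$$E\Big\{v_1^{-2}\Big(1+\sum_{j=1}^\infty\|\psi_j'(\theta_0)\|y_{1-j}\Big)^2\Big\}<\infty.$$

ASSUMPTION A7. Either:

(a) $L=0$, in which case we put $\mathcal J=1/\kappa$; or

(b) $L\to\infty$, $f$ is locally absolutely continuous on $(0,\infty)$, and $\mathcal J=E\Psi(\varepsilon_1)^2<\infty$.

REMARK 3. The moment condition in Assumption A6 holds if $\omega>0$, $\psi_j\le Cj^{-1-d}$ and $Ey_1^r<\infty$ for some $r\in((1+d)^{-1},1)$. These conditions are already imposed for consistency in [21]. Indeed, by Assumption A3,

$$v_1^{-1}\sum_{j\le J}\|\psi_j'(\theta_0)\|y_{1-j}\le C\{\log(J+2)\}^C,$$

while the corresponding sum over $j>J$ has $r$th moment $O(J^{-c})$ for some $c>0$. Markov's inequality then shows that the full ratio has moments of all orders.

Define

$$\zeta_t=\begin{pmatrix}\zeta_{1t}\\ \zeta_{2t}\end{pmatrix}=\frac1{v_t}\begin{pmatrix}\sum_{j\ge1}\psi_j'(\theta_0)y_{t-j}\\1\end{pmatrix},$$

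$$(3.2)\qquad H=\mathcal J\operatorname{var}(\zeta_1)+\kappa^{-1}E\zeta_1E\zeta_1^T,\qquad \Omega=H_{11}-H_{12}H_{22}^{-1}H_{21},$$

where $H$ is partitioned like $\zeta_t$.

THEOREM 2. *Let Assumptions* A1–A7 *hold. Then $\Omega$ is positive definite, $A/n\to_p\Omega^{1/2}$, and*

$$n^{1/2}(\hat\theta-\theta_0)\to_dN(0,\Omega^{-1}).$$

Under Assumption A7(a), $\Omega^{-1}$ is the $\theta$-block of $\kappa(E\zeta_1\zeta_1^T)^{-1}$. This is the limiting variance of the uncomputable PMLE based on the infinite past ([21], Proposition 2).

Under Assumption A7(b), $H$ is the variance of

$$(\zeta_t-E\zeta_t)\Psi(\varepsilon_t)+\kappa^{-1}E(\zeta_t)(\varepsilon_t-1).$$

This is the efficient score for $(\theta,\omega)$ when $f$ is unknown and the whole past of $y_t$ is observed; see Drost and Werker [9]. It is in this sense that $\Omega^{-1}$ is the semiparametric bound.

COROLLARY 1. *In the FIGARCH model* (1.2), *let $\Theta$ be compact with $\theta_0$ in its interior. Suppose that throughout $\Theta$, $0<d<1$ and $\alpha_2$ has no zeros in $|z|\le1$. At $\theta_0$, suppose that $\alpha_1,\alpha_2$ are coprime and have their specified degrees, that $\alpha_1(1)\ne0$, and that all $\psi_j>0$. Then Assumptions* A3 *and* A4 *hold. Hence, under Assumptions* A1, A2 *and* A5, *Theorem* 1 *applies for every $d\in(0,1)$ and every $\omega\ge0$.*

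**4. Final comments.** The condition $d>1/2$ of [21] also appears in the general theory of Bardet and Wintenberger [3]. Hafner and Preminger [13] weakened the moment conditions for the PMLE. The Whittle estimate of Giraitis and Robinson [10] needs a finite eighth moment of the returns and $\sum_j\psi_j<1$, which excludes FIGARCH, and it is not efficient. A working paper of Koulikov, which we know only from the account in [21], concerns the case $\omega=0$.

We know of no earlier computable estimate shown to be $n^{1/2}$-consistent for FIGARCH with $\omega>0$ and $d\le1/2$. Nor do we know of one shown to attain either variance in Theorem 2 when $d\le1/2$.

Truncation also slows the likelihood-based estimate of Beran and Schützner [4] in the different LARCH model, for which Bardet [2] reports an $n^{1/2}$ rate by another method. For GARCH(1,1), whose weights decay geometrically, Jensen and Rahbek [15] dispensed with stationarity, and Drost and Klaassen [8] constructed efficient semiparametric estimates.

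Predictable weights have been used to restore normality in adaptive experiments [6, 12, 23]. Recursion (2.3) is a form of the least mean squares filter [22], and (2.4) is a clipped form of an adaptive whitening rule studied in [17]. Their role here is to remove a slowly varying nuisance sequence and stabilize the variance at the same time, with no loss of rate or efficiency.

Our results have the following limitations.

- They concern (2.5), and do not give the distribution of the ordinary PMLE when $d\le1/2$.
- They take $y_t$ as observed, so the mean of the returns is known. They also need slightly more than the fourth moment of the standardized returns assumed in [21].
- We do not estimate $\omega$, which under Assumption A1 is confounded with the presample. Lowering $\omega$ by $c$ and adding $c/\psi_J$ to $y_{1-J}$ changes $h_1,\dots,h_n$ by amounts that vanish as $J\to\infty$.
- The tuning constants are chosen to shorten the proofs, and we make no claim about finite sample performance.

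**5. Proofs of the main results.** Let $\mathcal F_t=\sigma(y_j,j\le t)$. Except where stationarity is used we condition on the presample, so that $h_t$ is nonrandom and $C$ may depend on it. The conclusions then hold unconditionally by dominated convergence.

We write $O_*(c_n)$ for a quantity that is $O_p(n^\epsilon c_n)$ for every $\epsilon>0$. Thus $b^C$ and $C^L$ are $O_*(1)$. A statement holds *for typical $t$* if it holds when $t$ is drawn uniformly from $(2N,n]$, independently of the data. Put $\delta_t=v_t/\tilde v_t-1$, so that $y_t/\tilde v_t=\varepsilon_t(1+\delta_t)$.

PROOF OF THEOREM 1. Lemma 7 gives $nA^{-1}=O_p(1)$, so it remains to prove the central limit theorem. The bounds used below concern $\mathcal F_{t-1}$-measurable quantities. By stopping at their first failure, we may take all martingales to be square integrable.

Let $\mu=KE\Phi(\varepsilon_1)$. Its first entry is zero because $K$ is lower triangular. The first two derivatives of $\Phi$ are bounded by $C(L+1)^3$ on $[0,\infty)$, and $E\varepsilon_1^2<\infty$. Taylor's theorem therefore gives, for $t>2N$,

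$$\rho(y_t/\tilde v_t)=\{\rho(\varepsilon_t)-\mu\}+\mu+\tau\delta_t+(K\gamma-\tau)\delta_t+R_{1t}+R_{2t},$$

where $R_{2t}$ is a martingale difference and

$$\|R_{1t}\|\le C(L+1)^3\|K\|\delta_t^2,\qquad E(\|R_{2t}\|^2\mid\mathcal F_{t-1})\le C(L+1)^6\|K\|^2\delta_t^2.$$

Lemmas 4–6 give

$$\|K\|+\max_t\|a_t\|=O_*(1),\qquad \|K\gamma-\tau\|=O_*(n^{-1/3}),\qquad \sum_t\delta_t^2=O_*(n^{1/3}).$$

Hence $\sum_ta_tR_{1t}=O_*(n^{1/3})$. By the Schwarz inequality, $\sum_ta_t(K\gamma-\tau)\delta_t=O_*(n^{1/3})$. The martingale $\sum_ta_tR_{2t}$ has predictable variation $O_*(n^{1/3})$, so it is $O_*(n^{1/6})$. By (6.7), $\sum_ta_t\mu=O_*(n^{1/10})$.

Next, (6.4) gives

$$\sum_ta_t\tau\delta_t=A(\theta_0-\tilde\theta)+\sum_tw_ta_t\tau D_t+O_*(n^{1/3}),\qquad D_t=\frac{h_t-\tilde h_t}{s_t}.$$

The middle term contains the truncation error. We sum it by parts within each class. By (6.7), the partial sums of $w_ta_t\tau$ along a class are $O_*(n^{1/10})$. By Lemma 5 there are $O(\log n)$ classes, and along each the supremum and total variation of $D_t$ are $O_*(n^{1/3})$. These bounds are uniform over classes, so the middle term is $O_*(n^{13/30})=o_p(n^{1/2})$.

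Substituting in (2.5), we obtain

$$A(\hat\theta-\theta_0)=\sum_ta_t\{\rho(\varepsilon_t)-\mu\}+o_p(n^{1/2}).$$

The summands are martingale differences. By Lemmas 4 and 7, their conditional variances sum to

$$\sum_ta_tKWK^Ta_t^T=nI+o_p(n).$$

Their conditional moments of order $2+\nu$ sum to $O_*(n)=o_p(n^{1+\nu/2})$, which gives the conditional Lindeberg condition. The martingale central limit theorem ([14], Corollary 3.1, with a constant limiting variance) completes the proof. □

PROOF OF THEOREM 2. Put $g_t=\zeta_{1t}-H_{12}H_{22}^{-1}\zeta_{2t}$ and $\bar g=Eg_t$. Then

$$\Omega=\mathcal J\operatorname{var}(g_t)+\kappa^{-1}\bar g\bar g^T.$$

If $u^T\Omega u=0$, then $u^Tg_t=0$ almost surely. Lemma 2 and Remark 2 rule this out for $u\ne0$, so $\Omega$ is positive definite. By Theorem 1, it now suffices to prove $A/n\to_p\Omega^{1/2}$.

*Step 1: approximation of the regressors.* By (6.2) and stationarity, $P(s_t\ne1)\to0$ uniformly in $2N<t\le n$. Let $\tilde\zeta_t=(x_t^T,\,w_t1(s_t=1))^T$. We claim that

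$$(5.1)\qquad n^{-1}\sum_t\|\tilde\zeta_t-\zeta_t\|^2\to_p0.$$

By (6.3), with probability tending to 1,

$$\|x_t-m_t'(\theta_0)/v_t\|\le(\log n)^C(|\delta_t|+\|\tilde\theta-\theta_0\|)\quad\text{for all }t.$$

Lemmas 3 and 5 make this negligible in (5.1). Also, $E\|\zeta_{1t}-m_t'(\theta_0)/v_t\|^2\to0$ as $t\to\infty$, by Assumption A6 and dominated convergence. In the last coordinate the error is at most $b|\delta_t|$ when $s_t=1$, and equals $1/v_t$ otherwise. Since $E\{v_t^{-2}1(s_t\ne1)\}\to0$ uniformly, (5.1) follows.

*Step 2: a lower bound for $\operatorname{tr}A$.* Fix an integer $q$ and divide $(2N,n]$ into windows of length $q$, discarding the remainder. The summands in (6.10) are nonnegative. By (6.6), freezing $M_t$ and $B_t$ at the start of each window changes their sum by $o(n)$.

Consider a window on which $s_t\equiv1$. Let $\bar\zeta$ and $S$ be the sample mean and covariance matrix of $\tilde\zeta_t$ on it. Let $\tilde\Omega$ be obtained from

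$$\tilde H=\|\tau\|^2S+\tau_1^2\bar\zeta\bar\zeta^T$$

as $\Omega$ is obtained from $H$ in (3.2). If $\beta$ is the first column of the frozen $B_t(1)$, then the $i$th column of $G_t$ is $\tau_i(x_t-w_t\beta)$, less a constant vector when $i\ge2$. The window average of $G_tG_t^T$ is therefore at least $(I,-\beta)\tilde H(I,-\beta)^T\ge\tilde\Omega$, in the semidefinite order. Moreover, for positive definite $M$,

$$\operatorname{tr}(M^{-1}\tilde\Omega)+\operatorname{tr}M-2\operatorname{tr}\tilde\Omega^{1/2}=\|M^{-1/2}\tilde\Omega^{1/2}-M^{1/2}\|^2\ge0.$$

So the window contributes at least $2q\operatorname{tr}\tilde\Omega^{1/2}$ to the sum in (6.10).

Given $\epsilon>0$, call a window bad if $s_t\not\equiv1$ on it or $\operatorname{tr}\tilde\Omega^{1/2}<\operatorname{tr}\Omega^{1/2}-\epsilon$. Lemma 4 gives $\|\tau\|^2\to_p\mathcal J$ and $\tau_1^2\to_p1/\kappa$. By (5.1) and the ergodic theorem, the expected proportion of bad windows tends to zero as $n\to\infty$ and then $q\to\infty$. Hence

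$$(5.2)\qquad \operatorname{tr}A/n\ge\operatorname{tr}\Omega^{1/2}-o_p(1).$$

*Step 3: identification of the instruments.* Let $\tau_-$ be $\tau$ with its first entry replaced by zero, and put $G_t^\circ=g_t\tau^T-\bar g\tau_-^T$. The ergodic theorem gives

$$n^{-1}\sum_tG_t^\circ G_t^{\circ T}=n^{-1}\sum_t\{\tau_1^2g_tg_t^T+\|\tau_-\|^2(g_t-\bar g)(g_t-\bar g)^T\}\to_p\Omega.$$

Since $\sum_t\|a_t\|^2=O_p(n)$, (5.1) lets us replace $\zeta_t$ by $\tilde\zeta_t$ in $\sum_ta_tG_t^{\circ T}$ with error $o_p(n)$. Then (6.7) gives $\sum_ta_tG_t^{\circ T}=A+o_p(n)$. By Lemma 7,

$$n^{-1}\sum_t\|\Omega^{1/4}a_t-\Omega^{-1/4}G_t^\circ\|^2=2\operatorname{tr}\Omega^{1/2}-2\operatorname{tr}A/n+o_p(1),$$

and this is $o_p(1)$ by (5.2). Consequently

$$A/n=\Omega^{-1/2}n^{-1}\sum_tG_t^\circ G_t^{\circ T}+o_p(1)\to_p\Omega^{1/2}.\qquad\square$$

PROOF OF COROLLARY 1. The coefficient of $z^j$ in $(1-z)^d$ is $j^{-1-d}\{1+O(j^{-1})\}/\Gamma(-d)$, and the coefficients of $\alpha_1/\alpha_2$ decay geometrically. Since $\alpha_1(1)\ne0$, convolution gives $\psi_j=cj^{-1-d_0}\{1+O(j^{-1})\}$ with $c\ne0$, where $d_0$ is the true value of $d$. Together with positivity, this proves the first part of Assumption A3.

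On a complex neighborhood of $\theta_0$, $\psi_j(\theta)$ is analytic and bounded by $Cj^{-1-\operatorname{Re}d}$. Cauchy's estimates on polydiscs of radius proportional to $1/\log(j+2)$ give the derivative bounds.

Continuity and uniform boundedness on $\Theta$ follow from continuity of (1.2) on $\Theta\times\{|z|\le1\}$. If $\theta$ and $\theta_0$ give the same weights, then $(1-z)^{d-d_0}$ is rational. Thus $d=d_0$, and coprimality and the degree condition give $\theta=\theta_0$.

Finally, a vector orthogonal to every $\psi_j'(\theta_0)$ yields an identity

$$u\log(1-z)+\dot\alpha_1/\alpha_1-\dot\alpha_2/\alpha_2=0,$$

with polynomials satisfying $\deg\dot\alpha_i\le\deg\alpha_i$ and $\dot\alpha_i(0)=0$. The logarithm is not rational, so $u=0$. Coprimality then forces $\alpha_i$ to divide $\dot\alpha_i$, so $\dot\alpha_i=0$. □

**6. Technical lemmas.** Assumptions A1–A5 are in force, and $n$ is large. Define

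$$\chi_t=1(2/b\le v_t/s_t\le b/2),\qquad \xi_t=\chi_t(v_t/s_t)(\varepsilon_t-1).$$

The $\xi_t$ are martingale differences with conditional variances at most $\kappa b^2$.

LEMMA 1. (i) *We have $|\log(h_{t+1}/h_t)|\le C/t$. Both $h_t$ and $\psi_t$ lie in $[C^{-1}t^{-C},C]$, and within a cell each varies by a factor $1+O(n^{-1/3})$.*

(ii) *For $1\le i<t$,*

$$(6.1)\qquad C^{-1}i^{-C}v_{t-i}\le v_t\le Cv_{t-i}+C\sum_{j=1}^iy_{t-j}.$$

(iii) *With probability tending to 1, for all $N<t\le n$,*

$$(6.2)\qquad(\log n)^{-C}\le v_t/Y_t\le C,\qquad\text{and hence }\chi_t=1.$$

(iv) *For $t\le n$ and $\|\theta-\theta_0\|\le1/\log n$,*

$$(6.3)\qquad\|m_t'(\theta)\|+\|m_t''(\theta)\|\le(\log n)^Cv_t.$$

PROOF. Write $h_t=\omega+\sum_{i\ge0}\psi_{t+i}y_{-i}$. Part (i) follows by applying Assumption A3 termwise, since $h_1=v_1\in(0,\infty)$. Part (ii) follows likewise from $C^{-1}i^{-C}\le\psi_{j+i}/\psi_j\le C$, and (iv) from $j^{C/\log n}\le e^C$ for $j\le n$.

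For (iii), put $r=\lceil\log^2n\rceil$. The lower bound holds because $v_t\ge Y_t\min_{j\le r}\psi_j$. If $\varepsilon_{t-i}\ge1$ for some $1\le i\le r$, then $v_{t-i}\le y_{t-i}$, and (6.1) gives $v_t\le CY_t$. The probability that no such $i$ exists for some $t$ is at most $nP(\varepsilon_1<1)^r\to0$. □

The next lemma supplies identification without stationarity. Whatever the remote past, the latest innovations prevent a linear combination of lags from being small relative to $v_t$.

LEMMA 2. *There is a function $\varpi$, with $\varpi(x)\to0$ as $x\downarrow0$, such that the following holds. If $t>k$, if $c_0,\dots,c_k$ are $\mathcal F_{t-k-1}$-measurable, and if $\max_{1\le j\le k}|c_j|=1$, then*

$$P\Big(\Big|c_0+\sum_{j=1}^kc_jy_{t-j}\Big|\le xv_t\;\Big|\;\mathcal F_{t-k-1}\Big)\le\varpi(x).$$

*Also, $\log(v_t/v_{t-k})$ is bounded in probability, uniformly in $t$.*

PROOF. By (6.1), $v_{t-j}\ge v_{t-k}/C$ for $0\le j\le k$. On the event $\max_{1\le j\le k}\varepsilon_{t-j}\le R$, induction in (6.1) gives $v_{t-j}\le C_Rv_{t-k}$ for the same $j$. This proves the last assertion.

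Given $\epsilon\in(0,1)$, choose $j\in\{1,\dots,k\}$ to maximize $\epsilon^j|c_j|$. Then $|c_j|\ge\epsilon^k$, and $|c_i|\le\epsilon|c_j|$ for $1\le i<j$. Suppose $x\le\epsilon^{k+1}$. On the event above, the inequality in the lemma implies

$$\Big|c_jv_{t-j}\varepsilon_{t-j}+c_0+\sum_{j<i\le k}c_iy_{t-i}\Big|\le C_R\,\epsilon|c_j|v_{t-k}.$$

This confines $\varepsilon_{t-j}$ to an $\mathcal F_{t-j-1}$-measurable interval of length $C_R\epsilon$, after enlarging $C_R$. The conditional probability is thus at most

$$kP(\varepsilon_1>R)+\sup_uP(u\le\varepsilon_1\le u+C_R\epsilon).$$

Let $\epsilon\to0$ and then $R\to\infty$. □

LEMMA 3. *We have $\sum_{t=N+1}^{2N}\delta_t^2=O_*(n^{1/3})$ and $\|\tilde\theta-\theta_0\|=O_*(n^{-1/3})$.*

PROOF. In this proof sums run over $N<t\le2N$. Write the fitted value in (2.1), divided by $s_t$, as $z_t^T\pi$. Here $\pi$ lists the values of $c_t$ and $\psi_{j^*}(\theta)$ on the cells. It has dimension $J=O(n^{1/3}\log n)$ and entries bounded by $\log n$. The vector $z_t$ is $\mathcal F_{t-1}$-measurable.

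Let $\pi_0$ be the admissible value given by $\theta=\theta_0$ and $c_t=h_{t^*}$. If $\chi_t=1$, Lemma 1(i) gives

$$\|z_t\|\le n^C,\qquad y_t/s_t=z_t^T\pi_0+\xi_t+O(bn^{-1/3}).$$

We use an argument of Lai and Wei [16]. Put

$$S_t=\sum_{N<i\le t}z_i\xi_i,\qquad V_t=I+\sum_{N<i\le t}\chi_iz_iz_i^T,\qquad Q_t=S_t^TV_t^{-1}S_t.$$

Then $E(Q_t\mid\mathcal F_{t-1})\le Q_{t-1}+\kappa b^2\chi_tz_t^TV_t^{-1}z_t$, and

$$\chi_tz_t^TV_t^{-1}z_t=1-\frac{\det V_{t-1}}{\det V_t}\le\log\frac{\det V_t}{\det V_{t-1}}.$$

Therefore $EQ_{2N}\le Cb^2J\log n$.

Let $\tilde\Delta$ be the minimizing $\pi$ less $\pi_0$, and put $F=\sum(z_t^T\tilde\Delta)^2$. When all $\chi_t=1$, comparing the minimum of (2.1) with its value at $\pi_0$ gives

$$F\le Cbn^{1/6}F^{1/2}+2Q_{2N}^{1/2}(F+\|\tilde\Delta\|^2)^{1/2}.$$

Since $\|\tilde\Delta\|^2\le4J\log^2n$, we obtain $F=O_*(n^{1/3})$. Clipping moves the fitted values toward $v_t$ and ensures $\tilde v_t\ge s_t/b$, so the first assertion follows.

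For the second, note that lags $1,\dots,k$ occupy singleton cells. Let $\mathcal D$ be the set of $\Delta\in[-n,n]^J$ whose coordinates for these lags have maximum modulus 1. Choose $x>0$ with $\varpi(x)\le1/16$, and take $N'=\lfloor N/k\rfloor$ times in $(N,2N]$ spaced $k$ apart. Fix $\Delta\in\mathcal D$. By Lemma 2 and successive conditioning, the probability that $|s_tz_t^T\Delta|\le xv_t$ at half or more of these times is at most $2^{N'}16^{-N'/2}=2^{-N'}$.

The set $\mathcal D$ has a net of mesh $n^{-C-1}$ with $\exp\{O(J\log n)\}$ points. A union bound shows that, with probability tending to 1,

$$\sum(z_t^T\Delta)^2\ge\frac{N'x^2}{2b^2}\qquad\text{for all }\Delta\in\mathcal D.$$

Let $e=\max_{j\le k}|\psi_j(\tilde\theta)-\psi_j|$. If $e\ge n^{-1/2}$, then $\tilde\Delta/e\in\mathcal D$, and so $e^2\le Cb^2F/N$. Hence $e=O_*(n^{-1/3})$, and (3.1) completes the proof. □

LEMMA 4. *We have*

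$$\|K\|=O_*(1),\qquad\|KWK^T-I\|=o_p(1),\qquad\|\tau-K\gamma\|=O_*(n^{-1/3}).$$

*Moreover, $\tau_1\to_p\kappa^{-1/2}$ and $\|\tau\|=O_p(C^{L+1})$. Under Assumption* A7, $\|\tau\|^2\to_p\mathcal J$.

PROOF. We first show that $\|W^{-1}\|\le C^{L+1}$; compare Lemmas 7 and 8 of [20]. Let $c=(c_0,\dots,c_L)^T$ and $\bar c=Ec^T\Phi(\varepsilon_1)$. By Assumption A2 and the substitution $x=\phi(u)$, there is a fixed interval $\mathcal I\subset(0,1)$ such that

$$c^TWc\ge C^{-1}\int_{\mathcal I}\mathcal P(x)^2dx,\qquad\mathcal P(x)=c_0(2x-1)+(1-x)\Big(\sum_{l=1}^Lc_lx^l-\bar c\Big).$$

The coefficients of the orthonormal Legendre polynomials on $\mathcal I$ grow at most geometrically with the degree. So the coefficients of $\mathcal P$ are bounded by $C^{L+1}(c^TWc)^{1/2}$. Now $c_0=\mathcal P(1)$, and the other $c_l$ are partial sums of the coefficients of $\mathcal P(x)-c_0(2x-1)$. Thus $\|c\|^2\le C^{L+1}c^TWc$, as required.

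The functions $\Phi(u)$ and $u\Phi'(u)$ have Lipschitz constants at most $C(L+1)^3$, and $|y_t/\tilde v_t-\varepsilon_t|=\varepsilon_t|\delta_t|$. With sums over $N<t\le2N$, Lemma 3 and the Schwarz inequality give $N^{-1}\sum\varepsilon_t|\delta_t|=O_*(n^{-1/3})$. The sampling error with the true innovations is $O_*(n^{-1/2})$, so $\|\tilde\gamma-\gamma\|=O_*(n^{-1/3})$.

Since $|\delta_t|\le b^2$ when $\chi_t=1$, we also have

$$N^{-1}\sum\varepsilon_t^2\delta_t^2\le n^{1/3}N^{-1}\sum\delta_t^2+b^4N^{-1}\sum\varepsilon_t^21(\varepsilon_t^2>n^{1/3})=O_*(n^{-1/3}+n^{-\nu/6}).$$

The sample covariance matrix of the $\Phi(\varepsilon_t)$ converges at a polynomial rate. This follows from the Marcinkiewicz–Zygmund law for the mean of $\varepsilon_t^2$, and from Chebyshev's inequality for the other entries. Hence $\|\tilde W-W\|=O_*(n^{-\epsilon})$ for some $\epsilon>0$.

As $K^TK=\tilde W^{-1}$, the three displayed assertions follow. So do $\tau_1=\tilde\gamma_1\tilde W_{11}^{-1/2}\to_p\kappa^{-1/2}$ and

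$$\|\tau\|^2=\gamma^TW^{-1}\gamma+o_p(1),$$

which gives the bound on $\|\tau\|$.

If $L=0$, then $\gamma^TW^{-1}\gamma=1/\kappa$. Under Assumption A7(b), integration by parts gives $E\{\varepsilon_1g'(\varepsilon_1)\}=E\{g(\varepsilon_1)\Psi(\varepsilon_1)\}$ for smooth $g$ with compact support in $(0,\infty)$. Multiplying by a smooth cutoff in $(\log u)/R$ and letting $R\to\infty$ extends this identity to $g=1$, $g=u$ and $g=\phi^l$. Thus $E\Psi(\varepsilon_1)=0$, and $\gamma^TW^{-1}\gamma$ is the variance of the projection of $\Psi(\varepsilon_1)$ on 1 and $\Phi(\varepsilon_1)$. This tends to $\mathcal J$, because $\phi$ is bounded and one-to-one, so that polynomials in $\phi$ are dense in $L^2(f)$. □

LEMMA 5. *For $2N<t\le n$, with $D_t=(h_t-\tilde h_t)/s_t$,*

$$(6.4)\qquad\delta_t=x_t^T(\theta_0-\tilde\theta)+w_tD_t+R_{0t},\qquad\sum_t(\delta_t^2+|R_{0t}|)=O_*(n^{1/3}).$$

*If all $\chi_t=1$, there are at most $C\log n$ classes, and along each class the supremum of $|D_t|$ and the total variation of $D_t$ are at most $Cbn^{1/3}\log^2n$.*

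PROOF. Suppose all $\chi_t=1$. Then $s_t\ge h_t/b\ge n^{-C}$, which bounds the number of classes. In the class $\ell=n$ we have $|D_t|\le C/n$, which suffices for every bound on $D_t$ below.

In a class $\ell=s<n$, both $h_t/s$ and $\tilde h_t/s$ lie in $[0,b]$. By Lemma 1(i), $h_t/s$ changes by at most $Cb\log(t'/t)$ between successive members $t<t'$. The sequence $\tilde h_t$ changes at most $C\log n$ times per cell. This proves the last assertion.

Within a group with scale $s<n$,

$$\frac{y_t-m_t(\tilde\theta)}s=\frac{h_t}s+\frac{m_t(\theta_0)-m_t(\tilde\theta)}s+\xi_t.$$

The first term on the right varies by $O(bn^{-1/3})$ over the group. The second is $O_*(n^{-1/3})$ uniformly in $t$, by (6.3) and Lemma 3. Together they contribute $O_*(n^{1/3})$ to $\sum_tD_t^2$.

For a given cell, scale and integer $l\ge0$, let $S$ be the sum of $\xi_t$ over the first $2^l$ members of the group, or over all members if there are fewer. Membership is predictable, so $ES^2\le\kappa b^22^l$. The average $2^{-l}S$ enters at most $2^l$ of the $\tilde h_t$. It therefore contributes at most $2^{-l}S^2$ to the sum of squares, and this has mean at most $\kappa b^2$. There are $O(n^{1/3}\log^3n)$ possible choices of cell, scale in $[n^{-C},n)$, and $l$.

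The first member of each group contributes at most $b^2$, and clipping can only reduce $|D_t|$. Hence $\sum_tD_t^2=O_*(n^{1/3})$. With $u_t=\tilde h_t+m_t(\tilde\theta)$, it follows that

$$(6.5)\qquad\sum_t(v_t-u_t)^2/s_t^2=O_*(n^{1/3}).$$

Since $|\delta_t|\le b|v_t-u_t|/s_t$, this bounds $\sum_t\delta_t^2$.

Finally, $R_{0t}$ is the sum of $(u_t-\tilde v_t)/\tilde v_t$ and a Taylor remainder that is uniformly $O_*(n^{-2/3})$ by (6.3). If $u_t\ne\tilde v_t$, then $\chi_t=1$ implies $|u_t-v_t|\ge s_t/b$. Thus in all cases $|u_t-\tilde v_t|/\tilde v_t\le b^2(u_t-v_t)^2/s_t^2$, and (6.5) applies. □

Let $\mathcal E_n$ be the event that all $\chi_t=1$, $\|\tilde\theta-\theta_0\|\le1/\log n$ and $\|\tau\|+|\tau_1|^{-1}\le b^{1/2}$. By Lemmas 1, 3 and 4, $P(\mathcal E_n)\to1$. Write $\operatorname{sym}A=(A+A^T)/2$, and let $\underline\lambda(M)$ be the least eigenvalue of $M$. The next lemma holds pathwise, with nonrandom bounds on its $o(n)$ terms.

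LEMMA 6. *On $\mathcal E_n$, for all $t$ and $\ell$ and every vector $c$ with first entry zero,*

$$(6.6)\qquad\|a_t\|+\|B_t(\ell)\|\le b^C,\qquad\|M_{t+1}-M_t\|+\|B_{t+1}(\ell)-B_t(\ell)\|\le\eta b^C,$$

$$(6.7)\qquad\Big\|\sum_{2N<i\le t,\ \ell_i=\ell}w_ia_i\tau\Big\|\le\frac{b^C}\eta,\qquad\Big\|\sum_ta_tc\Big\|\le\frac{b^C\|c\|}\eta.$$

*There are matrices $0\le U_t\le I$, which vanish when $\underline\lambda(M_t)\ge\lambda+\eta$, such that*

$$(6.8)\qquad\sum_ta_ta_t^T=nI-\sum_tU_t+o(n).$$

*Furthermore,*

$$(6.9)\qquad\operatorname{sym}A\ge\sum_tM_t-o(n)I,$$

$$(6.10)\qquad2\operatorname{tr}A\ge\sum_t\{\operatorname{tr}(M_t^{-1}G_tG_t^T)+\operatorname{tr}M_t\}-o(n).$$

PROOF. On $\mathcal E_n$, (6.3) and $b^{-1}\le w_t\le b$ give $\|X_t\|\le b^3$, $\|Z_t\|\le b^2$ and $\|Z_t^{-1}\|\le b^2$. For the current class, (2.3) is the map

$$B\mapsto B-\eta M_t^{-1}BZ_tZ_t^T+\eta M_t^{-1}X_tZ_t^T.$$

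The operator $B\mapsto M_t^{-1}BZ_tZ_t^T$ is self-adjoint, with eigenvalues in $[\lambda b^{-4},b^4/\lambda]$, and $\eta b^4/\lambda\le1$. The updated matrix therefore has norm at most $(1-\eta\lambda b^{-4})\|B\|+\eta b^5/\lambda$. By induction, $\|B_t(\ell)\|\le b^9/\lambda^2$. The rest of (6.6) follows, since $\Pi$ is the projection on a convex set containing $M_t$.

By (2.3), the partial sums of $a_iZ_i^T$ along class $\ell$ equal $B_{t+1}(\ell)/\eta$. The first column of $a_iZ_i^T$ is $w_ia_i\tau$, and $Z_i^Tc=c$. As there are $O(\log n)$ classes, (6.7) follows.

Write (2.4) as

$$(6.11)\qquad a_ta_t^T=I-U_t+V_t+(M_{t+1}-M_t)/\eta,$$

where $\eta U_t\ge0$ is the amount added by clipping at $\lambda$, and $\eta V_t\ge0$ is the amount removed by clipping at $\lambda^{-1}$. Then $M_{t+1}U_t=\lambda U_t$ and $M_{t+1}V_t=\lambda^{-1}V_t$. The matrix being clipped is at least $M_t-\eta I$, so $U_t$ has the stated properties. Summing (6.11) gives

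$$(6.12)\qquad\sum_ta_ta_t^T=nI-\sum_tU_t+\sum_tV_t+o(n).$$

Since $X_t=M_ta_t+B_t(\ell_t)Z_t$,

$$A^T=\sum_tM_ta_ta_t^T+\eta^{-1}\sum_\ell\sum_tB_t(\ell)\{B_{t+1}(\ell)-B_t(\ell)\}^T.$$

For any matrices $F,F_+$ of the same size,

$$(6.13)\qquad2\operatorname{sym}\{F(F_+-F)^T\}=F_+F_+^T-FF^T-(F_+-F)(F_+-F)^T.$$

So the symmetric part of the second term in $A^T$ telescopes, and by (6.6) it is $O(b^C/\eta+n\eta b^C)=o(n)$.

In the first term, replace $M_t$ by $M_{t+1}$ at cost $O(n\eta b^C)$, and substitute (6.11). The symmetric part of $\eta^{-1}\sum_tM_{t+1}(M_{t+1}-M_t)$ is $o(n)$, again by (6.13) and (6.6). Also $\lambda\sum_tU_t=o(n)$. Hence

$$(6.14)\qquad\operatorname{sym}A=\operatorname{sym}\sum_tM_ta_ta_t^T+o(n)=\sum_tM_t+\lambda^{-1}\sum_tV_t+o(n).$$

This gives (6.9). Adding the traces of the two expressions in (6.14) gives (6.10).

Finally, by (6.14) and (6.12),

$$\lambda^{-1}\sum_t\operatorname{tr}V_t\le\operatorname{tr}A+o(n)\le\tfrac12\sum_t(\|a_t\|^2+\|X_t\|^2)+o(n)\le\tfrac12\sum_t\operatorname{tr}V_t+nb^6.$$

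Thus $\sum_t\operatorname{tr}V_t\le2n\lambda b^6=o(n)$, and (6.12) reduces to (6.8). □

LEMMA 7. *We have $n^{-1}\sum_ta_ta_t^T\to_pI$ and $nA^{-1}=O_p(1)$.*

PROOF. We show that

$$(6.15)\qquad1/\underline\lambda(M_t)=O_p(1)\qquad\text{for typical }t.$$

We may suppose $t>2N+k$. Let $u$ be a unit eigenvector for the least eigenvalue of $M_{t-k}$, chosen measurably. Then $u$, $\tilde\theta$ and $B_{t-k}(\cdot)$ are $\mathcal F_{t-k-1}$-measurable.

By (6.8) and Markov's inequality, $\|a_t\|=O_p(1)$ for typical $t$. With $e_1$ the first coordinate vector, (2.2) and (6.6) give

$$(6.16)\qquad|u^TG_te_1|=|u^TM_ta_te_1|\le\underline\lambda(M_t)\|a_t\|+o_p(1).$$

On the other hand, again using (6.6),

$$(6.17)\qquad u^TG_te_1=\tau_1(1+\delta_t)\,\frac{u^Tm_t'(\tilde\theta)-s_tu^TB_{t-k}(\ell_t)e_1}{v_t}+o_p(1).$$

Here $\tau_1(1+\delta_t)\to_p\kappa^{-1/2}$ for typical $t$, by Lemmas 4 and 5.

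By Lemmas 1 and 2, with probability tending to 1, $s_t$ is one of the at most five powers of $b$ in $[b^{-2}v_{t-k},\,b^2v_{t-k}]$. These candidates are $\mathcal F_{t-k-1}$-measurable. For each of them, the numerator in (6.17) has the form $c_0+\sum_{j\le k}c_jy_{t-j}$, with $\mathcal F_{t-k-1}$-measurable coefficients and $c_j=u^T\psi_j'(\tilde\theta)$ for $1\le j\le k$. By Remark 2 and Lemma 3, $\max_{1\le j\le k}|c_j|\ge1/C$ with probability tending to 1.

Applying Lemma 2 to each candidate gives $1/|u^TG_te_1|=O_p(1)$. With (6.16), this proves (6.15).

Since $\lambda+\eta\to0$, (6.15) shows that the expected proportion of $t$ with $\underline\lambda(M_t)<\lambda+\eta$ tends to zero. The first assertion now follows from (6.8).

By (6.15) and Markov's inequality, for each $\epsilon>0$ there is $x>0$ such that, with probability at least $1-\epsilon$ for large $n$, $M_t\ge xI$ for at least half of the times $t$. When this occurs on $\mathcal E_n$, (6.9) gives $\operatorname{sym}A\ge(nx/3)I$. Thus $\|Au\|\ge u^TAu\ge nx/3$ for every unit vector $u$, which proves the second assertion. □
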